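# A characterization of hypocoercivity for infinite-dimensional Langevin dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when the semigroup of an infinite-dimensional Langevin equation converges exponentially fast to its Gibbs measure in $L^2$. Eisenhuth and Grothaus proved this for convex potentials with a small bounded gradient, subject to three further inequalities. We show that, under their standing assumptions alone, it holds if and only if the linear part of the equation is exponentially stable. The equivalence extends to potentials whose squared gradient has all exponential moments. If the friction is bounded below or commutes with the stiffness, one may add any convex potential of finite energy. Two counterexamples show that neither restriction can be dropped. The friction may be unbounded, and our explicit rate for convex potentials is asymptotically exact in the overdamped regime. For commuting coefficients we also prove essential m-dissipativity in $L^2$ from $L^4$-integrability of the drift alone. As an application we find the exact parameter range in which second order stochastic reaction–diffusion equations are hypocoercive.

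## 1 Introduction

Consider real separable Hilbert spaces $U$ and $V$ carrying centered non-degenerate Gaussian measures $\mu_1$ and $\mu_2$ with covariances $Q_1$ and $Q_2$. For a potential $\Phi$ on $U$ put $\mu_1^\Phi=e^{-\Phi}\mu_1$, and put $\mu^\Phi=\mu_1^\Phi\otimes\mu_2$ on $W=U\times V$. Given bounded operators $K_{12}$, $K_{21}=K_{12}^*$ and $K_{22}$, we study the Langevin equation

$$
\begin{aligned}
dU_t&=K_{21}Q_2^{-1}V_t\,dt,\\
dV_t&=-\big(K_{22}Q_2^{-1}V_t+K_{12}Q_1^{-1}U_t+K_{12}D\Phi(U_t)\big)dt+\sqrt{2K_{22}}\,dW_t
\end{aligned}\tag{1}
$$

through its Kolmogorov operator $L_\Phi=S-A_\Phi$. On cylinder functions,

$$
\begin{aligned}
Sf&=\operatorname{tr}[K_{22}D_2^2f]-(v,Q_2^{-1}K_{22}D_2f)_V,\\
A_\Phi f&=(u,Q_1^{-1}K_{21}D_2f)_U+(D\Phi,K_{21}D_2f)_U-(v,Q_2^{-1}K_{12}D_1f)_V .
\end{aligned}
$$

Exponential convergence for such degenerate equations is known as hypocoercivity [21]. Eisenhuth and Grothaus [12, Theorem 6.10] established it for (1), using the method of [8, 15] and the m-dissipativity result of [11]. Their standing assumptions include boundedness of $D\Phi$. They further require that $\Phi$ is convex, that $D\Phi$ is small, that two Poincaré inequalities hold, and that an operator bound limits the size of the friction. Multiplicative noise and certain non-convex perturbations were added in [4]. Unbounded gradients were admitted in [13] under an approximation hypothesis. All these works give sufficient conditions.

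In finite dimensions and for scalar friction, rates of optimal order are due to Cao, Lu and Wang [5]. Fan, Li and Lu [14] recovered them with the method of [8]. Barashkov, Di Gesù and Laarne [3] replaced semiconvexity by a logarithmic Sobolev inequality together with exponential tail bounds for the bottom of the Hessian. This enabled them to treat singular wave equations, again with scalar friction.

Here the friction is an operator without upper bound, no second derivative of $\Phi$ is used, and the conditions on the coefficients are necessary as well as sufficient. Sections 2 and 3 fix the setting, and Section 4 constructs the semigroup. Section 5 contains the explicit estimate and Section 6 the characterization. Examples and counterexamples follow in Section 7. Writing $|b|=\|K_{22}^{-1/2}K_{12}D\Phi\|_V$, our main results are these.

- $L_\Phi$ is essentially m-dissipative in $L^1(\mu^\Phi)$ if $|b|\in L^2(\mu_1)$. It is so in $L^2(\mu^\Phi)$ if $|b|\in L^4(\mu_1)$ and, for instance, friction and stiffness commute (Theorem 4.2).
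- Under the standing assumptions of [12], and for a much larger class of potentials, hypocoercivity is equivalent to exponential stability of the linear part of (1). In the commuting case it is equivalent to
$$c\,Q_2\le K_{22}\le C\,K_{12}Q_1^{-1}K_{21}\quad\text{for some }c,C\in(0,\infty)$$
(Theorem 6.6).
- For convex $\Phi$ the relaxation time is at most $\frac{3\sqrt3}{2}(1/\omega_2+4/\omega_1)$ and at least $1/\omega_2$. Here $\omega_1$ is the bottom of the friction and $\omega_2$ is the spectral gap of the overdamped equation (Corollary 6.7).
- The equivalence does not extend to all potentials, nor to convex potentials with arbitrary coefficients (Propositions 7.2 and 7.3).

We do not treat multiplicative noise, or renormalized potentials as in [3], for which $|b|\notin L^2$. We also leave open whether the extra hypotheses in Theorem 4.2(ii) are needed. The hypocoercivity results do not use them.

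## 2 Notations

Let $(d_i)$ and $(e_i)$ be orthonormal eigenbases of $Q_1$ and $Q_2$, with eigenvalues $\lambda_{1,i}$ and $\lambda_{2,i}$. We work in the coordinates

$$x_i=\lambda_{1,i}^{-1/2}(u,d_i)_U,\qquad y_i=\lambda_{2,i}^{-1/2}(v,e_i)_V,\qquad z=(x,y).$$

They are independent standard Gaussian variables under $\mu=\mu_1\otimes\mu_2$. The spaces $\mathcal FC_b^\infty(U)$ and $\mathcal FC_b^\infty(W)$ consist of the smooth functions of finitely many coordinates that are bounded together with all their derivatives.

We write $(\cdot,\cdot)$ and $|\cdot|$ for Euclidean and Hilbert–Schmidt products and norms. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu^\Phi)$, while $\|\cdot\|_p$ refers to $L^p(\mu)$. We set $Pf=\int f\,d\mu_2$.

For a Markov semigroup $(T_t)$ with invariant measure $\mu^\Phi$, let $\|T_t\|_0$ be its norm on the mean-zero functions in $L^2(\mu^\Phi)$. We call $(T_t)$ *hypocoercive* if

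$$\|T_t\|_0\le\theta_1e^{-\theta_2t},\qquad t\ge0,$$

for some $\theta_1,\theta_2\in(0,\infty)$. Equivalently, $\|T_t\|_0<1$ for some $t$. Since $\|T_t\|_0\le1$, one may replace $(\theta_1,\theta_2)$ by $(\theta_1^s,s\theta_2)$ for any $s\in(0,1]$. Every prefactor larger than $1$ is therefore admissible, as in [12]. The *relaxation time* is $t_{\rm rel}=\int_0^\infty\|T_t\|_0\,dt$.

## 3 Assumptions and preliminaries

Assumptions 3.1 and 3.2 are in force throughout.

**Assumption 3.1.**

(i) $K_{22}$ is symmetric, non-negative and injective, $K_{12}$ is injective, and $K_{21}=K_{12}^*$.

(ii) The matrices of $K_{12}$ and $K_{22}$ are block diagonal for a partition of $\mathbb N$ into finite intervals $I_1,I_2,\dots$.

Define the block diagonal, possibly unbounded, matrices

$$\Gamma=Q_2^{-1/2}K_{22}Q_2^{-1/2},\qquad B=Q_2^{-1/2}K_{12}Q_1^{-1/2},\qquad M=B^*\Gamma^{-1}B,$$

$$J=\begin{pmatrix}0&B^*\\-B&-\Gamma\end{pmatrix},\qquad \Sigma=\begin{pmatrix}0\\ \Gamma^{1/2}\end{pmatrix},\qquad E_t=e^{tJ}.$$

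An index $k$ denotes the $k$-th block. The blocks of $B$ and $\Gamma$ are invertible, and $J+J^*=-2\Sigma\Sigma^*$. We call $\Gamma$ the friction and $BB^*$ the stiffness. The *commuting case* is the one in which these two matrices commute.

For $\Phi=0$, equation (1) has drift $Jz$. Accordingly, the linear part is called *stable* if $\sup_k\|e^{tJ_k}\|_{\rm op}<1$ for some $t$. We put

$$\omega_1=\inf_k\min\operatorname{spec}\Gamma_k,\qquad \omega_0=\inf_k\min\operatorname{spec}M_k .$$

These are the best constants in $\omega_1Q_2\le K_{22}$ and $\omega_0K_{22}\le K_{12}Q_1^{-1}K_{21}$, read blockwise.

We use the gradients

$$\mathcal D_1=\Gamma^{-1/2}B\nabla_x,\qquad \mathcal D_2=\Gamma^{1/2}\nabla_y=\Sigma^*\nabla_z .$$

Both are closable by integration by parts. Let $\mathbb D$ be the domain of the closure of $(\mathcal D_1,\mathcal FC_b^\infty(U))$ in $L^2(\mu_1)$, equipped with the graph norm.

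**Assumption 3.2.** The potential $\Phi$ belongs to $\mathbb D$, is bounded below, and satisfies $\int e^{-\Phi}d\mu_1=1$. We set $b=\mathcal D_1\Phi$.

In particular $\mu^\Phi\le C\mu$. In the new coordinates,

$$Sf=\operatorname{tr}[\Gamma\nabla_y^2f]-(\Gamma y,\nabla_yf),\qquad A_\Phi f=(B(x+\nabla_x\Phi),\nabla_yf)-(y,B\nabla_xf),$$

and $L_\Phi=L_0-(b,\mathcal D_2)$. Integration by parts gives, for $f,g\in\mathcal FC_b^\infty(W)$,

$$\langle L_\Phi f,g\rangle=-\langle\mathcal D_2f,\mathcal D_2g\rangle+\langle\mathcal D_1f,\mathcal D_2g\rangle-\langle\mathcal D_2f,\mathcal D_1g\rangle .\tag{2}$$

The overdamped operator is

$$N\varphi=-\operatorname{tr}[M\nabla_x^2\varphi]+(x,M\nabla_x\varphi)+(b,\mathcal D_1\varphi),\qquad\varphi\in\mathcal FC_b^\infty(U).$$

It satisfies $\langle N\varphi,\psi\rangle=\langle\mathcal D_1\varphi,\mathcal D_1\psi\rangle$. Let $\omega_2\ge0$ be the best constant in

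$$\omega_2\operatorname{Var}_{\mu_1^\Phi}(\varphi)\le\|\mathcal D_1\varphi\|^2,\qquad\varphi\in\mathcal FC_b^\infty(U).$$

The next assumption is imposed only where stated.

**Assumption 3.3.** $\Phi=\Phi_1+\Phi_2$, where $\Phi_1,\Phi_2\in\mathbb D$ are bounded below and $\Phi_1:U\to(-\infty,\infty]$ is Borel and convex. With $b_i=\mathcal D_1\Phi_i$,

$$\int e^{c|b_2|^2}d\mu_1<\infty\qquad\text{for all }c>0 .$$

**Remark 3.4.** The standing Assumption 3.4 of [12] consists of the block structure, injectivity of $K_{12}$, the bound $K_{12}K_{21}\le c_KK_{22}$, and boundedness of $D\Phi$. It makes $K_{22}$ injective and gives $|b|^2\le c_K\|D\Phi\|_U^2$. It therefore implies Assumptions 3.1–3.3, with $\Phi_1=0$ and $b$ bounded.

Let $\Pi_n$ be the $\mu_1$-conditional expectation given the first $n$ blocks, followed by the standard Ornstein–Uhlenbeck semigroup at time $1/n$. It is positivity preserving and maps bounded functions into $\mathcal FC_b^\infty(U)$. On $\mathbb D$ and on $L^p(\mu_1)$, $1\le p<\infty$, the $\Pi_n$ are contractions converging strongly to the identity.

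**Lemma 3.5.** *Let $\Phi_1\in\mathbb D$ be Borel, convex and bounded below. Then it is the limit, in $\mathbb D$ and almost everywhere, of smooth convex cylinder functions $\Phi_{1,n}\ge\inf\Phi_1$ whose derivatives of every positive order are bounded.*

*Proof.* The conditional expectations of $\Phi_1$ given the first $n$ blocks are convex and converge in $\mathbb D$. They are finite almost everywhere, hence everywhere. So we may assume that $\Phi_1$ is a finite convex function on some $\mathbb R^d$.

The function $\Phi^R(x)=\inf_{x'}(\Phi_1(x')+R|x-x'|)$ is convex, $R$-Lipschitz, and lies between $\inf\Phi_1$ and $\Phi_1$. Almost everywhere on $\{|\nabla\Phi_1|\le R\}$ it has the same value and gradient as $\Phi_1$. By dominated convergence, $\Phi^R\to\Phi_1$ in $\mathbb D$. Now mollify and pass to a subsequence. ∎

**Lemma 3.6.**

(i) *$\|e^{tJ_k}\|_{\rm op}<1$ for all $k$ and all $t>0$.*

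(ii) *Stability implies $\omega_0>0$.*

(iii) *In the commuting case, $J_k$ is an orthogonal sum of $2\times2$ matrices, and $\|e^{tJ_k}\|_{\rm op}\ge\exp(-\frac t2\min\operatorname{spec}\Gamma_k)$. Hence stability implies $\omega_1>0$.*

*Proof.* (i) A solution of $\dot z=J_kz$ whose norm is constant on $[0,t]$ has $y\equiv0$ there. Then $B_kx\equiv0$, so $z\equiv0$.

(ii) Stability gives $\sup_k\|J_k^{-1}\|_{\rm op}<\infty$. Moreover $J_k(-M_k^{-1}\xi,(B_k^*)^{-1}\xi)=(\xi,0)$, so the $M_k^{-1}$ are uniformly bounded.

(iii) Choose an orthonormal basis $(\eta_j)$ with $\Gamma_k\eta_j=\gamma_j\eta_j$ and $B_kB_k^*\eta_j=a_j^2\eta_j$, $a_j>0$. On the span of $(B_k^*\eta_j/a_j,0)$ and $(0,\eta_j)$, the matrix $J_k$ acts as $\begin{pmatrix}0&a_j\\-a_j&-\gamma_j\end{pmatrix}$. Its exponential at time $t$ has determinant $e^{-\gamma_jt}$. ∎

## 4 Essential m-dissipativity

For elliptic operators, $L^2$-uniqueness follows from an $L^4$ gradient estimate [7, 18]. The same strategy is used for (1) in [13]. We obtain such an estimate from a dimension-free Gagliardo–Nirenberg inequality for the degenerate operator $L_0$. Its proof uses Hedberg's maximal function argument [16].

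**Lemma 4.1.** *Suppose that every $J_k$ is an orthogonal sum of matrices of size at most $d$. Then*

$$\|\mathcal D_2f\|_4^2\le C_d\|f\|_\infty\|L_0f\|_2,\qquad f\in\mathcal FC_b^\infty(W).$$

*Proof.* We work on the finitely many blocks on which $f$ depends. Constants depend only on $d$.

Consider one orthogonal summand, of size $l\le d$. For $h>0$ the eigenvalues of $E_h^*$ lie in the unit disc. By the Cayley–Hamilton theorem,

$$E_t^*=\sum_{i=1}^lc_i(h)E_{t-ih}^*,\qquad \sum_i|c_i(h)|\le2^l,\qquad 0<h<t/l .$$

Apply this to a vector $\xi$, multiply by $\Sigma^*$, square, and average over $h$. The matrix $\Sigma\Sigma^*=-\frac12(J+J^*)$ respects the decomposition, so we may add up the summands. This gives

$$t\,|\Sigma^*E_t^*\xi|^2\le C\int_0^t|\Sigma^*E_s^*\xi|^2ds=\tfrac C2(\Lambda_t\xi,\xi),\qquad \Lambda_t=I-E_tE_t^* .$$

By Lemma 3.6(i), $\Lambda_t$ is invertible. Hence $\|\Lambda_t^{-1/2}E_t\Sigma\|_{\rm op}\le Ct^{-1/2}$.

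The semigroup of $L_0$ is $P_tg(z)=\mathbb E\,g(E_tz+\Lambda_t^{1/2}G)$, with $G$ standard Gaussian. Gaussian integration by parts gives

$$(\mathcal D_2P_tg(z),e)=\mathbb E\big[g(E_tz+\Lambda_t^{1/2}G)\,(\Lambda_t^{-1/2}E_t\Sigma e,G)\big].$$

By Hölder's inequality,

$$|\mathcal D_2P_tg|\le Ct^{-1/2}\big(P_t|g|^{3/2}\big)^{2/3}.\tag{3}$$

Now take $g=L_0f$ and put $g^*=\big(\sup_{t>0}\frac1t\int_0^tP_s|g|^{3/2}ds\big)^{2/3}$. By (3) and Jensen's inequality, $\int_{r/2}^r|\mathcal D_2P_sg|\,ds\le Cr^{1/2}g^*$. Summing over $r=2^{-i}t$ and using $f=P_tf-\int_0^tP_sg\,ds$, we find

$$|\mathcal D_2f|\le Ct^{-1/2}\|f\|_\infty+Ct^{1/2}g^*\qquad\text{for all }t>0 .$$

Optimizing pointwise in $t$ gives $|\mathcal D_2f|^2\le C\|f\|_\infty\,g^*$.

For a Markov semigroup with an invariant probability measure, the maximal ergodic operator is bounded on $L^p$, $p>1$, with a constant depending only on $p$ [9, Section VIII.7]. The case $p=4/3$ yields $\|g^*\|_2\le C\|g\|_2$. ∎

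**Theorem 4.2.**

(i) *The operator $(L_\Phi,\mathcal FC_b^\infty(W))$ is essentially m-dissipative in $L^1(\mu^\Phi)$. Its closure generates a Markov semigroup $(T_t)$ with invariant measure $\mu^\Phi$.*

(ii) *It is essentially m-dissipative in $L^2(\mu^\Phi)$ if $|b|\in L^4(\mu_1)$ and one of the following holds:*

- *(a) we are in the commuting case;*
- *(b) the block sizes are bounded;*
- *(c) $|b|\le w$ for some $w\in\mathbb D\cap L^4(\mu_1)$.*

*Proof.* For smooth convex $F$ we have $F'(f)L_\Phi f\le L_\Phi F(f)$, and the right side has mean zero by (2). Thus $L_\Phi$ is dissipative in $L^1$ and in $L^2$. It remains to show that $\lambda-L_\Phi$ has dense range for $\lambda>0$.

Fix $h\in\mathcal FC_b^\infty(W)$ with $|h|\le1$. Let $b_n$ consist of the first $n$ blocks of $\Pi_n(b\,1_{\{|b|\le n\}})$. If $|b|\in L^p$ with $p<\infty$, then $\|b_n\|_p\le\|b\|_p$ and $b_n\to b$ in $L^p$.

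On the first $n$ blocks, $L_n=L_0-(b_n,\mathcal D_2)$ generates a diffusion with additive noise. All derivatives of its drift are bounded, so its semigroup $P_t^n$ preserves $C_b^\infty$. For large $n$ put

$$f_n=\int_0^ne^{-\lambda t}P_t^nh\,dt\in\mathcal FC_b^\infty(W).$$

Then $|f_n|\le1/\lambda$, $|L_nf_n|\le3$, and

$$(\lambda-L_\Phi)f_n=h-e^{-\lambda n}P_n^nh+r_n,\qquad r_n=(b-b_n,\mathcal D_2f_n).\tag{4}$$

Let $\chi\in\mathbb D\cap L^4(\mu_1)$. Apply (2) with $\Phi=0$ and $g=\chi^2f_n$, first for smooth $\chi$ and then by approximation. This gives

$$\|\chi\mathcal D_2f_n\|_2^2=-\int\chi^2f_nL_0f_n\,d\mu-2\int\chi f_n(\mathcal D_2f_n,\mathcal D_1\chi)\,d\mu .$$

Since $|L_0f_n|\le3+|b_n||\mathcal D_2f_n|$, it follows that

$$\lambda\|\chi\mathcal D_2f_n\|_2^2\le3\|\chi\|_2^2+\|\chi\mathcal D_2f_n\|_2\big(\|\chi b_n\|_2+2\|\mathcal D_1\chi\|_2\big).\tag{5}$$

(i) With $\chi=1$, inequality (5) shows that $\|\mathcal D_2f_n\|_2$ is bounded. So $r_n\to0$ in $L^1(\mu)$, and therefore in $L^1(\mu^\Phi)$. The range is dense, and $f_n$ converges in $L^1(\mu^\Phi)$ to the resolvent $R_\lambda h$. In particular $R_\lambda h\ge0$ for $h\ge0$. Together with $L_\Phi1=0$ and $\int L_\Phi f\,d\mu^\Phi=0$, this proves (i).

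(ii) In cases (a) and (b), Lemmas 3.6 and 4.1 give

$$\|\mathcal D_2f_n\|_4^2\le C\lambda^{-1}\big(3+\|b\|_4\|\mathcal D_2f_n\|_4\big).$$

Hence $\|\mathcal D_2f_n\|_4$ is bounded and $r_n\to0$ in $L^2$.

In case (c) we have $|b_n|\le\Pi_nw$. Using (5) with $\chi=w$ and with $\chi=\Pi_nw$ shows that $r_n$ is bounded in $L^2$. Thus $r_n\to0$ weakly in $L^2(\mu^\Phi)$. This suffices, because closed subspaces are weakly closed. ∎

The semigroup $(T_t)$ restricts to a strongly continuous contraction semigroup on $L^2(\mu^\Phi)$. Denote its generator by $(L,D(L))$. In the situation of (ii), $L$ is the closure of $L_\Phi$. In general, the following lemma serves in place of a core.

**Lemma 4.3.** *Every $f\in D(L)$ lies in the domain of the closure of $\mathcal D_2$ in $L^2(\mu^\Phi)$. Moreover,*

$$\|\mathcal D_2f\|^2\le-\langle Lf,f\rangle,\qquad\langle Lf,\psi\rangle=-\langle\mathcal D_2f,\mathcal D_2\psi\rangle+\langle f,A_\Phi\psi\rangle\tag{6}$$

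*for all $\psi\in\mathcal FC_b^\infty(W)$ and all $\psi=\sum_{i\le n}y_i\varphi_i$ with $\varphi_i\in\mathcal FC_b^\infty(U)$. In particular,*

$$\langle Lf,\varphi\rangle=-\langle\mathcal D_2f,\mathcal D_1\varphi\rangle,\qquad\varphi\in\mathcal FC_b^\infty(U).\tag{7}$$

*Proof.* First let $f=R_1h$ with $h\in\mathcal FC_b^\infty(W)$. The functions $f_n$ above are uniformly bounded, and $f_n\to f$ and $L_\Phi f_n\to Lf$ in $L^1(\mu^\Phi)$. Therefore

$$\|\mathcal D_2f_n\|^2=-\langle L_\Phi f_n,f_n\rangle\to-\langle Lf,f\rangle .$$

So $f$ lies in the domain of $\mathcal D_2$ and $\mathcal D_2f_n\to\mathcal D_2f$ weakly. For bounded $\psi$, (6) follows by passing to the limit. Such $f$ form a core for $L$, and the first inequality makes $\mathcal D_2$ continuous in the graph norm. Hence (6) extends to $D(L)$. Functions $\psi$ that are linear in $y$ are reached by a cut-off in $y$. Finally, (7) follows from $A_\Phi\varphi=-(y,B\nabla_x\varphi)$ and integration by parts in $y$. ∎

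## 5 An explicit hypocoercivity estimate

We use a modified norm as in [8, 15]. For scalar friction, our corrector is a multiple of the unshifted corrector of [14]. For general friction we build it from $N$, whose coefficient is $K_{21}K_{22}^{-1}K_{12}$, rather than from the operator with coefficient $K_{21}Q_2^{-1}K_{12}$ used in [12]. This choice removes the need for an upper bound on $\Gamma$.

Write $\mathcal D_1^2\varphi=\Gamma^{-1/2}B(\nabla_x^2\varphi)B^*\Gamma^{-1/2}$.

**Assumption 5.1.**

(i) $\omega_1>0$ and $\omega_2>0$.

(ii) $(N,\mathcal FC_b^\infty(U))$ is essentially self-adjoint in $L^2(\mu_1^\Phi)$.

(iii) For some $a\ge1$, $\|\mathcal D_1^2\varphi\|^2\le a\|N\varphi\|^2$ for all $\varphi\in\mathcal FC_b^\infty(U)$.

**Theorem 5.2.** *Let Assumption 5.1 hold, and set*

$$\tau=\frac1{\omega_2}+\frac{a+3}{\omega_1},\qquad\sigma=\frac2{\sqrt{\omega_1\omega_2}}\le\frac\tau2 .$$

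*Then for all $t\ge0$,*

$$\|T_t\|_0\le\sqrt{\frac{\tau+\sigma}{\tau-\sigma}}\;e^{-t/(\tau+\sigma)}\le\sqrt3\,e^{-2t/(3\tau)} .$$

*Proof.* Denote the closure of $N$ again by $N$. It is invertible on mean-zero functions. The gradient $\mathcal D_1$ extends to $D(N)$, with $\|\mathcal D_1\varphi\|^2\le\omega_2^{-1}\|N\varphi\|^2$.

For $\varphi\in D(N)$ define $\Psi\varphi=(y,\Gamma^{-1/2}\mathcal D_1\varphi)$. Then

$$P\Psi\varphi=0,\qquad\|\Psi\varphi\|^2\le\omega_1^{-1}\|\mathcal D_1\varphi\|^2 .$$

On mean-zero functions consider the quadratic form $\mathcal C(f)=\langle f,\Psi N^{-1}Pf\rangle$. It satisfies

$$4|\mathcal C(f)|\le4(\omega_1\omega_2)^{-1/2}\|f-Pf\|\,\|Pf\|\le\sigma\|f\|^2 .$$

Let $f\in D(L)$ have mean zero. The Gaussian Poincaré inequality in $y$ gives

$$\|f-Pf\|^2\le\omega_1^{-1}\|\mathcal D_2f\|^2 .\tag{8}$$

We estimate the two terms of

$$\dot{\mathcal C}:=\frac d{dt}\Big|_{t=0}\mathcal C(T_tf)=\langle Lf,\Psi N^{-1}Pf\rangle+\langle f,\Psi N^{-1}PLf\rangle .$$

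*First term.* Let $\varphi\in\mathcal FC_b^\infty(U)$ and $H=\mathcal D_1^2\varphi$. Direct differentiation gives

$$\mathcal D_2\Psi\varphi=\mathcal D_1\varphi,\qquad A_\Phi\Psi\varphi=N\varphi-\big[(\Gamma^{1/2}y,H\Gamma^{-1/2}y)-\operatorname{tr}H\big].$$

The bracket is the adjoint of $\mathcal D_2$ applied to the field $H\Gamma^{-1/2}y$. So (6) becomes

$$\langle Lf,\Psi\varphi\rangle=\langle Pf,N\varphi\rangle-\langle\mathcal D_2f,\ \mathcal D_1\varphi+H\Gamma^{-1/2}y\rangle .$$

The fields $\mathcal D_1\varphi$ and $H\Gamma^{-1/2}y$ are orthogonal, and $\|H\Gamma^{-1/2}y\|^2\le\omega_1^{-1}\|H\|^2$. With $\kappa^2=1/\omega_2+a/\omega_1$ we obtain

$$\langle Lf,\Psi\varphi\rangle\ge\langle Pf,N\varphi\rangle-\kappa\|\mathcal D_2f\|\,\|N\varphi\| .$$

By Assumption 5.1(ii) this extends to all $\varphi\in D(N)$. For $\varphi=N^{-1}Pf$, the right side is at least $\frac12\|Pf\|^2-\frac12\kappa^2\|\mathcal D_2f\|^2$.

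*Second term.* Put $\varphi'=N^{-1}PLf$. Identity (7) extends to $D(N)$ and gives

$$\|\mathcal D_1\varphi'\|^2=\langle Lf,\varphi'\rangle=-\langle\mathcal D_2f,\mathcal D_1\varphi'\rangle .$$

Hence $\|\mathcal D_1\varphi'\|\le\|\mathcal D_2f\|$. By (8),

$$|\langle f,\Psi\varphi'\rangle|\le\|f-Pf\|\,\|\Psi\varphi'\|\le\omega_1^{-1}\|\mathcal D_2f\|^2 .$$

Adding the two terms and using (8) once more, we get $2\dot{\mathcal C}\ge\|f\|^2-\tau\|\mathcal D_2f\|^2$.

The functional $\mathcal H(f)=\tau\|f\|^2-4\mathcal C(f)$ lies between $(\tau-\sigma)\|f\|^2$ and $(\tau+\sigma)\|f\|^2$. By the first inequality in (6),

$$\frac d{dt}\mathcal H(T_tf)\le-2\|T_tf\|^2\le-\frac2{\tau+\sigma}\mathcal H(T_tf).$$

Gronwall's lemma and the density of $D(L)$ finish the proof. ∎

**Remark 5.3.** Take $B=I$, $\Gamma=\gamma I$ and a convex potential with Poincaré constant $m$. Then $\omega_1=\gamma$, $\omega_2=m/\gamma$ and $a=1$, so our rate is

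$$\frac{\gamma}{4+2\gamma/\sqrt m+\gamma^2/m}.$$

For every $\gamma$ this exceeds the rate $\gamma/(6+2(2+\sqrt2)\gamma/\sqrt m+\gamma^2/m)$ of [14]. The Hessian condition of [3] yields a second order estimate of the form in Assumption 5.1(iii), so it can also be used here.

## 6 Hypocoercivity of the Langevin dynamics

We begin with necessary conditions, which hold for every admissible potential. For lower bounds on relaxation times by test functions, compare [10].

**Proposition 6.1.** *We have $t_{\rm rel}\ge1/\omega_2$, and for every $t\ge0$,*

$$\limsup_{k\to\infty}\|e^{tJ_k}\|_{\rm op}\le\|T_t\|_0 .\tag{9}$$

*In particular, hypocoercivity implies that $\omega_2>0$ and that the linear part is stable.*

*Proof.* Suppose $t_{\rm rel}<\infty$, and let $\varphi\in\mathcal FC_b^\infty(U)$ have mean zero. Then $f=\int_0^\infty T_t\varphi\,dt$ solves $Lf=-\varphi$. By (6), $\|\mathcal D_2f\|^2\le t_{\rm rel}\|\varphi\|^2$. By (7),

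$$\|\varphi\|^2=\langle\mathcal D_2f,\mathcal D_1\varphi\rangle\le t_{\rm rel}^{1/2}\|\varphi\|\,\|\mathcal D_1\varphi\| .$$

This proves the first claim.

For a vector $\xi$ in the $k$-th block put $\ell_\xi(z)=(\xi,z)$. A cut-off argument shows that $\ell_\xi\in D(L)$ and

$$L\ell_\xi=\ell_{J^*\xi}-(b^{(k)},\Sigma^*\xi),$$

where $b^{(k)}$ is the $k$-th block of $b$. Let $|\xi|=1$ and $\xi_s=E_s^*\xi$. Since $2\int_0^\infty|\Sigma^*\xi_s|^2ds\le1$, Duhamel's formula gives

$$\|\ell_{\xi_t}-T_t\ell_\xi\|\le\|b^{(k)}\|\int_0^t|\Sigma^*\xi_s|\,ds\le\sqrt{t/2}\;\|b^{(k)}\| .$$

The right side tends to $0$ as $k\to\infty$.

Let $G_k$ be the $\mu_1$-conditional expectation of $e^{-\Phi}$ given the first $k-1$ blocks. Under $G_k\mu$, the function $\ell_\xi$ is centered Gaussian with variance $|\xi|^2$. Also $G_k\to e^{-\Phi}$ in $L^2(\mu)$. Therefore $\operatorname{Var}_{\mu^\Phi}(\ell_\xi)=(1+o(1))|\xi|^2$, uniformly over the $k$-th block. Comparing standard deviations gives $|\xi_t|\le\|T_t\|_0+o(1)$ uniformly in $\xi$, which is (9).

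If $\|T_t\|_0<1$, stability follows from (9) and Lemma 3.6(i). ∎

The first converse needs no lower bound on the friction. It combines two known ideas. Girsanov perturbations of hypercontractive semigroups are hyperbounded [6, 22], and hyperboundedness together with irreducibility yields a spectral gap [1, 17].

**Proposition 6.2.** *Suppose that the linear part is stable and that $\int e^{c|b|^2}d\mu_1<\infty$ for all $c$. Then $(T_t)$ is hypocoercive.*

*Proof. Step 1: representation of the semigroup.* Let $X$ be the stationary solution of $dX_t=JX_t\,dt+\sqrt2\,\Sigma\,dW_t$, constructed blockwise. Each $X_t$ has law $\mu$. Put

$$Z_t=\exp\Big(-\frac1{\sqrt2}\int_0^t(b(X_s),dW_s)-\frac14\int_0^t|b(X_s)|^2ds\Big).$$

By Jensen's inequality in time, $\int_0^t|b(X_s)|^2ds$ has all exponential moments. Hence $\mathbb EZ_t=1$ by Novikov's criterion. The Cauchy–Schwarz inequality shows that $Z_t$ has moments of all orders.

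Define $Z^n_t$ in the same way from the fields $b_n$ of Theorem 4.2. Then $Z_t^n\to Z_t$ in probability, and so in $L^1$ by Scheffé's lemma. Girsanov's theorem gives $P_t^nh(X_0)=\mathbb E[h(X_t)Z_t^n\mid X_0]$. Recall that $f_n\to R_\lambda h$ for every $\lambda>0$. Uniqueness of Laplace transforms and continuity in $t$ now yield

$$\langle g,T_th\rangle=\mathbb E[g(X_0)h(X_t)\Delta_t],\qquad\Delta_t=e^{-\Phi(X_0)}Z_t>0,\tag{10}$$

for cylinder functions $g,h$. Under $\Delta_t\mathbb P$, both $X_0$ and $X_t$ have law $\mu^\Phi$. So (10) extends to all $g,h\in L^2(\mu^\Phi)$.

*Step 2: hyperboundedness.* Fix $t$ with $\varrho=\sup_k\|e^{tJ_k}\|_{\rm op}<1$. The transition operator of $X$ at time $t$ is the second quantization of $E_t^*$. Nelson's theorem [19] and the chaos decomposition give

$$\mathbb E|g(X_0)h(X_t)|\le\|g\|_{1+\varrho}\|h\|_{1+\varrho},\qquad|\operatorname{Corr}(g(X_0),h(X_t))|\le\varrho .\tag{11}$$

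Pisier's inequality [20, Theorem 2.2] states that

$$\int e^{r(\Phi-\int\Phi\,d\mu_1)}d\mu_1\le\int e^{\pi^2r^2|\nabla_x\Phi|^2/8}d\mu_1 .$$

Here $|\nabla_x\Phi|^2\le|b|^2/\omega_0$, and $\omega_0>0$ by Lemma 3.6(ii). So $e^\Phi$ has all moments. By Hölder's inequality, $L^p(\mu^\Phi)$ embeds into $L^q(\mu)$ whenever $q<p$.

Choose $s>1$ and $p<2$ with $s(1+\varrho)<p$. From (10) and (11),

$$|\langle g,T_th\rangle|\le(\mathbb E\Delta_t^{s'})^{1/s'}\|g\|_{s(1+\varrho)}\|h\|_{s(1+\varrho)}\le C\|g\|_{L^p(\mu^\Phi)}\|h\|_{L^p(\mu^\Phi)} .$$

Thus $T_t$ maps $L^2(\mu^\Phi)$ boundedly into $L^{p'}(\mu^\Phi)$, where $p'>2$.

*Step 3: the gap.* Suppose $\|T_t\|_0=1$. Choose mean-zero unit vectors $h_n$ such that $g_n=T_th_n$ satisfies $\|g_n\|\to1$. By (10),

$$\mathbb E\big[(g_n(X_0)-h_n(X_t))^2\Delta_t\big]=1-\|g_n\|^2\to0 .$$

Since $\Delta_t>0$, we have $g_n(X_0)-h_n(X_t)\to0$ in probability. By (11),

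$$(1-\varrho)\operatorname{Var}_\mu(\arctan g_n)\le\mathbb E\big(\arctan g_n(X_0)-\arctan h_n(X_t)\big)^2\to0 .$$

Along a subsequence, $g_n$ therefore converges in measure to a constant in $[-\infty,\infty]$. By Step 2 the constant is finite and the convergence holds in $L^2(\mu^\Phi)$. The constant is $0$, because each $g_n$ has mean zero. This contradicts $\|g_n\|\to1$. ∎

The next three lemmas verify Assumption 5.1. In all of them **Assumption 3.3 is in force**. Let $\nu$ be the probability measure proportional to $e^{-\Phi_1}\mu_1$. Then $\mu_1^\Phi$ is proportional to $e^{-\Phi_2}\nu$, and $\mu_1^\Phi\le C\nu\le C'\mu_1$.

On finitely many blocks, the substitution $x=B^*\Gamma^{-1/2}\xi$ turns $\mathcal D_1$ into $\nabla_\xi$ and preserves convexity. We use this without further mention.

**Lemma 6.3.** *For $\varphi\in\mathcal FC_b^\infty(U)$,*

$$\|\mathcal D_1^2\varphi\|\le\|N\varphi\|+\big\||b_2|\,|\mathcal D_1\varphi|\big\| .$$

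*Proof.* Replace $\Phi_1$ by $\Phi_{1,n}$ from Lemma 3.5, and $\Phi_2$ by $\Pi_n(\Phi_2\wedge n)$. For fixed $\varphi$, all three terms converge along a subsequence. We may therefore assume that both potentials are smooth cylinder functions.

Write $H=\mathcal D_1^2\varphi$ and $Y=\||b_2||\mathcal D_1\varphi|\|$. The integrated Bochner formula and the convexity of $\frac12|x|^2+\Phi_1$ give

$$\|N\varphi\|^2\ge\|H\|^2+\langle(\mathcal D_1^2\Phi_2)\mathcal D_1\varphi,\mathcal D_1\varphi\rangle .$$

Since $\mathcal D_1(b_2,\mathcal D_1\varphi)=(\mathcal D_1^2\Phi_2)\mathcal D_1\varphi+Hb_2$, the last term equals

$$\langle(b_2,\mathcal D_1\varphi),N\varphi\rangle-\langle Hb_2,\mathcal D_1\varphi\rangle .$$

Hence $\|H\|^2-\|N\varphi\|^2\le Y(\|H\|+\|N\varphi\|)$, and the claim follows. ∎

**Lemma 6.4.** *$(N,\mathcal FC_b^\infty(U))$ is essentially self-adjoint in $L^2(\mu_1^\Phi)$.*

*Proof.* Let $N^1$ be the overdamped operator of $\Phi_1$. As in [7, 18], integration by parts gives

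$$\int|\mathcal D_1\varphi|^4d\nu=\int\varphi\,\big(|\mathcal D_1\varphi|^2N^1\varphi-2(\mathcal D_1^2\varphi\,\mathcal D_1\varphi,\mathcal D_1\varphi)\big)\,d\nu .$$

By Lemma 6.3 applied to $\Phi_1$ alone,

$$\|\mathcal D_1\varphi\|_{L^4(\nu)}^2\le3\|\varphi\|_\infty\|N^1\varphi\|_{L^2(\nu)} .\tag{12}$$

Fix $h\in\mathcal FC_b^\infty(U)$ with $|h|\le1$, and fix $\varepsilon\in(0,1)$. Choose a field $\beta$ with finitely many non-zero components, all in $\mathcal FC_b^\infty(U)$, such that $\|b_2-\beta\|_4\le\varepsilon$. Let $N_n$ be $N$ with $b$ replaced by $\mathcal D_1\Phi_{1,n}+\beta$, and put

$$\varphi_n=\int_0^{\log(1/\varepsilon)}e^{-t}e^{-tN_n}h\,dt\in\mathcal FC_b^\infty(U).$$

Then $|\varphi_n|\le1$ and $|(1+N_n)\varphi_n-h|\le\varepsilon$.

By convexity, two solutions of the associated stochastic equation driven by the same noise separate at most by the factor $e^{t\operatorname{Lip}(\beta)}$, in the coordinates $\xi$. So $\sup_n\|\mathcal D_1\varphi_n\|_\infty<\infty$. We can therefore fix $n$ with

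$$\|(b_1-\mathcal D_1\Phi_{1,n},\mathcal D_1\varphi_n)\|_2\le\varepsilon .$$

For this $n$ we have $\|N^1\varphi_n\|_{L^2(\nu)}\le C(1+\|\mathcal D_1\varphi_n\|_{L^4(\nu)})$, with $C$ independent of $\varepsilon$. By (12), $\|\mathcal D_1\varphi_n\|_{L^4(\nu)}\le C$. It follows that

$$\|(1+N)\varphi_n-h\|\le C\varepsilon+\|(b_2-\beta,\mathcal D_1\varphi_n)\|\le C'\varepsilon .$$

So the non-negative symmetric operator $N$ is such that $1+N$ has dense range. ∎

**Lemma 6.5.** *If $\omega_0>0$, then $\omega_2>0$ and Assumption 5.1(iii) holds. If $\Phi_2=0$, then $\omega_2\ge\omega_0$ and one may take $a=1$. If $b_2$ is bounded, one may take $a=(1+\omega_2^{-1/2}\|b_2\|_\infty)^2$.*

*Proof.* The Bakry–Émery criterion [2], Lemma 3.5 and the bound $\omega_0|\nabla_xg|^2\le|\mathcal D_1g|^2$ give, for $g\in\mathbb D$,

$$\operatorname{Ent}_\nu(g^2)\le\frac2{\omega_0}\int|\mathcal D_1g|^2d\nu,\qquad\operatorname{Var}_\nu(g)\le\frac1{\omega_0}\int|\mathcal D_1g|^2d\nu .\tag{13}$$

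Together with Lemma 6.3, this settles the case $\Phi_2=0$.

In general, use the entropy inequality

$$\int Fg^2d\nu\le\operatorname{Ent}_\nu(g^2)+\int g^2d\nu\cdot\log\int e^Fd\nu$$

with $F=17|b_2|^2/\omega_0$ and $g=\psi e^{-\Phi_2/2}$, where $\psi\in\mathbb D$ is bounded. We have $|\mathcal D_1g|^2\le(2|\mathcal D_1\psi|^2+\frac12|b_2|^2\psi^2)e^{-\Phi_2}$. After absorbing the term containing $b_2$, we obtain

$$\big\||b_2|\psi\big\|^2\le\tfrac14\|\mathcal D_1\psi\|^2+C_0\|\psi\|^2 .\tag{14}$$

That $\omega_2>0$ is a perturbation result of the type proved in [1]. We include a proof. Suppose $\omega_2=0$, and assume without loss that $\Phi_2\ge0$. Take cylinder functions of variance one whose energies tend to zero. Subtract $\nu$-medians, pass to positive or negative parts, and normalize. This yields bounded $\psi_n\in\mathbb D$ with

$$\psi_n\ge0,\qquad\nu(\psi_n=0)\ge\tfrac12,\qquad\|\psi_n\|=1,\qquad\|\mathcal D_1\psi_n\|\to0 .$$

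By (14) and (13), the functions $\psi_n^2e^{-\Phi_2}$ have bounded $\nu$-entropy. So they are uniformly integrable.

Put $g_{n,R}=(\psi_n\wedge1)(1-\Phi_2/R)_+$. This function vanishes on a set of $\nu$-measure at least $\frac12$, so (13) gives

$$\int g_{n,R}^2\,d\nu\le\frac2{\omega_0}\int|\mathcal D_1g_{n,R}|^2d\nu\le Ce^R\|\mathcal D_1\psi_n\|^2+CR^{-2}.$$

Since $g_{n,R}$ increases with $R$, it follows that $g_{n,R}\to0$ in $L^2(\nu)$ for each fixed $R$. Thus $\psi_n\to0$ in measure. Uniform integrability now contradicts $\|\psi_n\|=1$.

Finally, apply (14) to each component of $\mathcal D_1\varphi$ and sum. With Lemma 6.3,

$$\|\mathcal D_1^2\varphi\|\le\|N\varphi\|+\tfrac12\|\mathcal D_1^2\varphi\|+\sqrt{C_0/\omega_2}\,\|N\varphi\| .$$

This is Assumption 5.1(iii). For bounded $b_2$, the stated constant follows directly from Lemma 6.3. ∎

We can now state the main theorem.

**Theorem 6.6.** *Let Assumptions 3.1–3.3 hold. Suppose that one of the following is satisfied:*

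- *(a) $\Phi_1=0$;*
- *(b) $\omega_1>0$;*
- *(c) we are in the commuting case.*

*Then $(T_t)$ is hypocoercive if and only if the linear part is stable.*

*In cases (b) and (c), both properties are equivalent to the existence of $c,C\in(0,\infty)$ with*

$$c\,Q_2\le K_{22}\le C\,K_{12}Q_1^{-1}K_{21}.\tag{15}$$

*Whenever (15) holds, so does the estimate of Theorem 5.2, with the constants of Lemma 6.5.*

*Proof.* Hypocoercivity implies stability by Proposition 6.1. In case (a) the converse is Proposition 6.2.

In cases (b) and (c), stability implies $\omega_0>0$ and $\omega_1>0$ by Lemma 3.6, and this is (15). Conversely, (15) implies Assumption 5.1 by Lemmas 6.4 and 6.5. Theorem 5.2 then gives hypocoercivity. ∎

By Remark 3.4, case (a) and Theorem 4.2(ii)(c) cover the entire standing setting of [12]. Thus all five items of Assumption 3.10 in [12] can be replaced by stability of the linear part, and no weaker condition suffices. In case (a) with $\omega_1=0$, our proof gives no explicit rate.

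**Corollary 6.7.** *Let $\Phi$ be convex and let (15) hold. Then $\omega_2\ge\omega_0$ and*

$$\frac1{\omega_2}\le t_{\rm rel}\le\frac{3\sqrt3}2\Big(\frac1{\omega_2}+\frac4{\omega_1}\Big).$$

*Moreover, $\omega_2t_{\rm rel}\to1$ as $\omega_2/\omega_1\to0$, uniformly in all other data. In the commuting case we also have*

$$t_{\rm rel}\ge\frac2{\omega_\infty},\qquad\omega_\infty=\liminf_k\min\operatorname{spec}\Gamma_k .$$

*If in addition $\omega_\infty=\omega_1$, as for scalar friction, then the upper bound is sharp up to a factor $8$.*

*Proof.* Integrate the bounds of Theorem 5.2 with $a=1$. The first of them gives $t_{\rm rel}\le(\tau+\sigma)^{3/2}(\tau-\sigma)^{-1/2}$, and $\omega_2\tau\to1$, $\omega_2\sigma\to0$ as $\omega_2/\omega_1\to0$. The lower bounds follow from Proposition 6.1 and Lemma 3.6(iii). If $\omega_\infty=\omega_1$, they give $\tau\le3t_{\rm rel}$. ∎

## 7 Examples

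We first return to the family studied in [12, Section 7]. Let $U=V$, let $Q$ be positive, injective and compact, and take

$$Q_1=Q^{\alpha_1},\qquad Q_2=Q^{\alpha_2},\qquad K_{12}=Q^{\beta_1},\qquad K_{22}=Q^{\beta_2}.$$

Here $\beta_1,\beta_2\ge0$, and $Q_1,Q_2$ are of trace class. This is a commuting case, with $\Gamma=Q^{\beta_2-\alpha_2}$ and $M=Q^{2\beta_1-\alpha_1-\beta_2}$. Theorem 6.6 gives the following.

**Corollary 7.1.** *Under Assumptions 3.2 and 3.3, $(T_t)$ is hypocoercive if and only if*

$$\beta_2\le\alpha_2\qquad\text{and}\qquad2\beta_1\le\alpha_1+\beta_2 .$$

The second condition in [12] is the stronger inequality $2\beta_1\le\alpha_1+\beta_2-(\alpha_2-\beta_2)$.

For reaction–diffusion equations, take $U=L^2(0,1)$ and $Q=(-\Delta)^{-1}$ with Dirichlet conditions. Let $\alpha_1,\alpha_2>\frac12$ and $\beta_2\le2\beta_1$. Up to normalization, put

$$\Phi(u)=\int_0^1\phi(u(s))\,ds,\qquad\phi=\phi_1+\phi_2 .$$

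We assume that $\phi_1,\phi_2$ are $C^1$ and bounded below, that $\phi_1$ is convex with polynomially growing derivative, and that $\phi_2'(r)=o(|r|)$ as $|r|\to\infty$. Every polynomial that is bounded below qualifies: take for $\phi_1$ its convex envelope.

The corresponding potentials lie in $W^{1,p}(\mu_1)$ for all $p\in(1,\infty)$, with $D\Phi_i(u)=\phi_i'(u)$ [13, Section 2]. Thus $|b_i|\le C\|\phi_i'(u)\|_U$, and $|b|$ has all moments. For every $\varepsilon>0$ we have $|b_2|^2\le\varepsilon\|u\|_U^2+C_\varepsilon$, so Fernique's theorem gives Assumption 3.3. Hence $L_\Phi$ is essentially m-dissipative in $L^2(\mu^\Phi)$, and Corollary 7.1 applies.

For instance, let $\vartheta\ge0$ and choose $\alpha_1=1$, $\alpha_2>\max(\vartheta,\frac12)$, $\beta_1=\alpha_2/2$ and $\beta_2=\alpha_2-\vartheta$. Then (1) is the structurally damped wave equation

$$\partial_t^2u+(-\Delta)^\vartheta\partial_tu-\Delta u+\phi'(u)=\sqrt2\,(-\Delta)^{\vartheta/2}\dot W .$$

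It is hypocoercive exactly when $\vartheta\le1$. The result of [12] requires $\vartheta\le\frac12$, convexity of $\phi$, and $\sup|\phi'|<\pi/2$.

We close by showing that Theorem 6.6 fails without its restrictions. First, "all $c$" in Assumption 3.3 cannot be weakened to "some $c$", even if both Poincaré inequalities hold.

**Proposition 7.2.** *Let $B=\Gamma=I$. There is a potential satisfying Assumption 3.2, with $|b|\le7|x_1|$ and $\omega_2>0$, such that $\|T_t\|_0=1$ for all $t$.*

*Proof.* With $R_n=2^n$, let

$$\Phi=\text{const}+\sum_{n\ge1}\big(\tfrac32\log R_n-6R_n|x_1-R_n|\big)_+ .$$

The $n$-th spike has half-width $\delta_n=\log R_n/(4R_n)<\frac1{10}$. Hence $|b|\le7|x_1|$ and $0\le\Phi-\text{const}\le\frac32\log(2+|x_1|)$.

Let $p$ be the density of $x_1$ under $\mu^\Phi$. For $r\ge1$,

$$\int_r^\infty p\ \cdot\int_0^rp^{-1}\le Cr^{-1/2},$$

and $p$ is Gaussian on the negative axis. By Muckenhoupt's criterion [2, Section 4.5], boundedness of these products on both half-lines implies a Poincaré inequality for $p$. Tensorization gives $\omega_2>0$.

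Put $R=R_n$ and $A=\{x_1>R\}$. Then $p(R)=cR^{-3/2}e^{-R^2/2}$. Integrating $p$ over $[R+\delta_n,R+\delta_n+1/R]$ gives $\mu^\Phi(A)\ge c'R^{-5/4}e^{-R^2/2}$.

For $\varphi=\varphi(x_1)$ in $C_b^\infty$ we have $L_\Phi\varphi=y_1\varphi'$. So $\|T_t\varphi-\varphi\|_{L^1(\mu^\Phi)}\le t\int|\varphi'|p$. Approximating $1_A$ by such functions yields

$$(1-\|T_t\|_0)\,\mu^\Phi(A)\big(1-\mu^\Phi(A)\big)\le\langle1_A-T_t1_A,1_A\rangle\le t\,p(R).$$

Therefore $1-\|T_t\|_0\le CtR_n^{-1/4}\to0$. ∎

Second, the alternative (a), (b) or (c) in Theorem 6.6 cannot be omitted.

**Proposition 7.3.** *There are coefficients with blocks of size two and a stable linear part, and a convex potential with $|b|\in\bigcap_{p<\infty}L^p(\mu_1)$, such that $\|T_t\|_0=1$ for all $t$.*

*Proof.* On the $k$-th block let $Q_1=Q_2=2^{-k}I$. Choose $K_{12}$ and $K_{22}$ so that

$$B_k=\Theta^{1/2},\qquad\Theta=\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad\Gamma_k=\operatorname{diag}(1,k^{-9}).$$

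On this block use the coordinates $q=\Theta^{-1/2}x$ and put $s=q_1-q_2$. Then $B\nabla_x=\nabla_q$ and $|x|^2=3|q|^2-s^2$.

Consider the linear equation with friction $\operatorname{diag}(1,\epsilon)$, $\epsilon\in[0,1]$. A solution whose norm is constant on $[0,1]$ has $y_1\equiv0$. Then $q_1$ is constant and $2q_1+q_2=0$. This gives $y_2\equiv0$ and $q\equiv0$. By compactness in $\epsilon$, the linear part is stable.

Let $\zeta\ge0$ be smooth, even and non-increasing on $[0,\infty)$, with $\zeta=1$ on $[-1,1]$ and support in $[-2,2]$. Put

$$\psi_k(s)=\int_0^sr\,\zeta(r/k)\,dr,\qquad\Phi^{(k)}=\tfrac12s^2-\psi_k(s).$$

Then $0\le\psi_k\le2k^2$ and $|\psi_k'|\le2k\,1_{\{|s|\le2k\}}$. The function $\Phi^{(k)}$ is convex, non-negative, and vanishes for $|s|\le k$. Let $\Phi=\text{const}+\sum_k\Phi^{(k)}$. Writing $s_k$ for the variable $s$ of the $k$-th block, we have

$$|b|^2\le2\sum_kk^9s_k^21_{\{|s_k|>k\}} .$$

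So $\Phi\in\mathbb D$ and $|b|$ has all moments.

The measure $\mu^\Phi$ is a product over the blocks. Its $k$-th factor has density proportional to

$$\exp\big(-h-\tfrac12y_1^2-\tfrac32q_1^2\big),\qquad h=\tfrac12y_2^2+\tfrac32q_2^2-\psi_k(s).$$

Fix a non-zero $\chi\in C_c^\infty(0,1)$ and let $f_k=\chi(h-k^8)\in\mathcal FC_b^\infty(W)$. Then

$$L_\Phi f_k=-\chi'\,\psi_k'(s)\,y_1+k^{-9}\big(\chi'\,(1-y_2^2)+\chi''y_2^2\big).$$

The last term is $O(1/k)$, since $y_2^2\le8k^8$ on the shell $\{0\le h-k^8\le1\}$.

On this shell the factor $e^{-h}$ varies by at most a factor $e$. It therefore suffices to compare areas in the $(q_2,y_2)$-plane for fixed $q_1$.

- Each $q_2$ with $|q_2|\le k^4/2$ contributes at least $ck^{-4}$ to $\int f_k^2\,dy_2$. Hence $\iint f_k^2\,dq_2\,dy_2\ge c$.
- The part of the shell with $|s|>2k$ lies in an elliptic annulus of bounded area.
- The part with $|s|\le2k$ has area at most $Ck$. If $|q_1|\le k^3$, then $|y_2|\asymp k^4$ on this part, and its area is at most $Ck^{-3}$.

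Integrating against the Gaussian weight in $(q_1,y_1)$ gives

$$\|L_\Phi f_k\|^2\le C(k^2\cdot k^{-3}+k^{-2})\|f_k\|^2 .$$

The measure of the support of $f_k$ tends to zero, so $\operatorname{Var}_{\mu^\Phi}(f_k)=(1-o(1))\|f_k\|^2$. Since $\|T_tf_k-f_k\|\le t\|L_\Phi f_k\|$, we conclude that $\|T_t\|_0=1$. ∎
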